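# A short proof of the Parcet–Rogers theorem on twisted Hilbert transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parcet and Rogers proved that, for $1<p\ne2<\infty$, the twisted Hilbert transform $H_u\rtimes\mathrm{id}_G$ is $L_p$-bounded exactly when the orbit of $u$ is finite. We give a short elementary proof. It uses the powers of a single group element acting close to the identity, and it treats the Euclidean, Bohr and matrix versions together. The required Besicovitch construction and the endpoint estimates are proved as well.

## 1. Introduction

Let $G$ be a discrete group, $\gamma:G\to O(n)$ a representation, and $u\in\mathbb R^n$ a unit vector. Write $g\xi=\gamma_g(\xi)$ and $\mathcal O=\{gu:g\in G\}$.

Let $X$ be either $\mathbb R^n$ or its Bohr compactification $b\mathbb R^n$, with Haar measure. In both cases the characters $e_\xi$ are indexed by $\xi\in\mathbb R^n$, and $e_\xi=e^{i\langle\xi,\cdot\rangle}$ on $\mathbb R^n\subset X$. Put $\mu=-i\,\mathrm{sgn}$, with $\mu(0)=0$. The directional Hilbert transform $H_v$ is the Fourier multiplier on $X$ with symbol $\mu(\langle\xi,v\rangle)$.

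The crossed product $M=L_\infty(X)\rtimes G$ is the von Neumann algebra of $\mathbb R^n\rtimes G$ or of $\mathbb R^n_{\rm disc}\rtimes G$, respectively. Its commutation rule, conditional expectation and trace are
$$\lambda_gf\lambda_g^*=f\circ g^{-1},\qquad E\Big(\sum_g f_g\lambda_g\Big)=f_e,\qquad \tau=\int_X E .$$
The twisted Hilbert transform $T=H_u\rtimes\mathrm{id}_G$ is the contraction of $L_2(M)$ given by
$$T\Big(\sum_g f_g\lambda_g\Big)=\sum_g (H_uf_g)\lambda_g .$$

**Theorem** (Parcet–Rogers [PR, Theorem A]). *For $1<p<\infty$, $p\neq2$, the following are equivalent.*

- (i) *$T$ is bounded on $L_p(M)$ for $X=\mathbb R^n$.*
- (ii) *$T$ is bounded on $L_p(M)$ for $X=b\mathbb R^n$.*
- (iii) *The orbit $\mathcal O$ is finite.*
- (iv) *The map $(f_{g,h})\mapsto(H_{g^{-1}u}f_{g,h})$ is bounded on $L_p(\mathbb R^n;S_p(\ell_2G))$.*

*For finite orbits, $T$ also satisfies $L_1\to L_{1,\infty}$ and $L_\infty\to\mathrm{BMO}$ estimates.*

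The endpoint estimates are stated precisely in Proposition 3.

### Previous work

The difficult part is the necessity of (iii). The only proof of the full theorem that I know is the original one.

To prove (ii)⇒(iii), it applies noncommutative Littlewood–Paley theory after enlarging $G$ to $G\times\mathbb Z$. This gives a square function inequality with an extra "twisted" term. The inequality is decompactified, and the extra term is controlled by equidistribution estimates for rotated lattices. The Jordan–Schur theorem supplies an abelian subgroup with an infinite orbit. Finally, Fefferman's counterexample [F] is thickened to $n$ dimensions and perturbed to meet arithmetic conditions on its angles. The implication (i)⇒(ii) needs a separate compactification theorem for crossed products.

The closest later result is due to Parcet, de la Salle and Tablate [PST]. They characterize the local complete $L_p$-boundedness of idempotent multipliers with $C^1$ boundary on Lie groups, using Fourier–Schur transference and Fefferman's theorem. That result does not directly contain the theorem above, where $G$ is discrete and only boundedness is assumed.

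### What is new

The new contribution is the proof of necessity in Section 2. It rests on three observations.

1. If $\gamma_g$ is close to the identity and $gu\ne u$, then in suitable coordinates $u,gu,g^2u,\dots$ look like $(1,0),(1,1),(1,2),\dots$. This replaces the structure theory of linear groups.
2. For functions supported in one small set, the twist disappears by an exact algebraic identity. This replaces Littlewood–Paley theory and equidistribution.
3. Any counterexample on $\mathbb T^2$ can be placed in that set at high frequency, in the same way for both choices of $X$. This replaces compactification, decompactification and the $n$-dimensional geometry.

The proof also shows that, for fixed $n$ and $p$, the three norms tend to infinity with $|\mathcal O|$, uniformly in $G$, $\gamma$ and $u$.

Several ingredients are borrowed. The reduction to a square function inequality goes back to Meyer and Fefferman [F]. The test elements $\sum\lambda_{g_j}^*f_j$ and a separation of rotated supports occur in [PR]. Lemma 1 is Fefferman's argument with a variant of Keich's binary Besicovitch construction [K]. The high-frequency limit is in the spirit of de Leeuw [dL]. Sections 3 and 4 adapt classical arguments, credited there.

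### Standard facts used

We use Hölder's inequality, duality and interpolation for $L_p(M)$, and the $L_p$-contractivity of trace-preserving conditional expectations [PX]. We also use M. Riesz's theorem that the Hilbert transform is bounded on $L_p(\mathbb T)$ and $L_p(X)$ for $1<p<\infty$. For $X$, this is the case $G=\{e\}$ of Section 3.

The three operators in the theorem are skew-adjoint on $L_2$. By duality **we may assume $p>2$**. For a finite family of functions we write
$$\|(f_j)\|_p=\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .$$

## 2. Infinite orbits

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $j\in\mathbb Z$, define a multiplier on $\mathbb T^2$ by
$$K_j\,e^{i(at+b\theta)}=\mu\big(a+jb+\tfrac12\big)\,e^{i(at+b\theta)},\qquad a,b\in\mathbb Z .$$
This is the Hilbert transform in the direction $(1,j)$, shifted so that no frequency lies on the singular line.

In the coordinates $(t,\theta-jt)$, it acts in the first variable as $K\chi=\widetilde\chi-i\widehat\chi(0)$, where
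$$\widetilde\chi(t)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}\chi(s)\cot\frac{t-s}2\,ds .$$
In particular, $K_j$ is bounded on $L_p(\mathbb T^2)$.

**Lemma 1.** *For $p>2$ and $C>0$, there are $N\geq2$ and trigonometric polynomials $F_0,\dots,F_{N-1}$ on $\mathbb T^2$ such that $\|(K_jF_j)\|_p>C\|(F_j)\|_p$.*

*Proof.* Let $m\ge1$ and $N=4^m$. For $0\le j<N$ with binary expansion $j=\sum_{l=0}^{2m-1}\varepsilon_l2^l$, set
$$\ell_j(t)=\sum_l\varepsilon_l2^l(t+l)=jt+c_j,$$
$$P_j^\pm=\{(t,\theta)\in\mathbb R^2:\ m\le\pm t\le2m,\ \ 0\le\theta-\ell_j(t)<m\}.$$
Each of the families $(P_j^+)$ and $(P_j^-)$ has total area $A=m^2N$.

*The $P_j^+$ are disjoint.* If $r$ is the position of the lowest zero digit of $j<N-1$, then $c_{j+1}-c_j=r2^r-\sum_{l<r}l2^l\ge0$. Hence $\ell_{j+1}(t)-\ell_j(t)\ge m$ for $t\ge m$.

*The union $Z=\bigcup_jP_j^-$ is small.* Let $t\in[-k,-k+1]$, where $m<k\le2m$. The digits with $l<k$ contribute to $\ell_j(t)$ a number in $[-2^{k+1},0]$, because $\sum_{l<k}(k-l)2^l\le2^{k+1}$. The other digits can be chosen in $N2^{-k}$ ways. So the section of $Z$ at $t$ is covered by $N2^{-k}$ intervals of length $2^{k+1}+m\le3\cdot2^k$. Therefore $|Z|\le3mN=3A/m$.

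Dilate the picture into $[-\frac12,\frac12]^2\subset\mathbb T^2$, keeping the same names. Slopes, disjointness and the inequality $|Z|\le3A/m$ are preserved. Now
$$1_{P_j^\pm}(t,\theta)=1_I(\pm t)\,1_{J_j}(\theta-jt)$$
for some arcs $J_j$ and an interval $I=[\rho,2\rho]$ with $\rho\le\frac14$.

If $t\in-I$ and $s\in I$, then $0<s-t\le4\rho\le1$, so $\cot\frac{s-t}2\ge\frac1{4\rho}$. Thus $|K1_I|\ge|\widetilde{1_I}|\ge\frac1{8\pi}$ on $-I$. Taking $F_j=1_{P_j^+}$, we obtain $|K_jF_j|\ge\frac1{8\pi}$ on $P_j^-$. By Hölder's inequality,
$$\frac A{(8\pi)^2}\le\int_Z\sum_j|K_jF_j|^2\le\Big(\frac{3A}m\Big)^{1-2/p}\|(K_jF_j)\|_p^2 .$$
Disjointness gives $\|(F_j)\|_p=A^{1/p}$, so
$$\|(K_jF_j)\|_p\ge\frac1{8\pi}\Big(\frac m3\Big)^{1/2-1/p}\|(F_j)\|_p .$$
Take $m$ large, and approximate the $F_j$ in $L_p$ by trigonometric polynomials. ∎

**Proposition 2.** *For $p>2$ and $C>0$ there is $\delta=\delta(p,C)>0$ with the following property. If some $g\in G$ satisfies $gu\neq u$ and $\|\gamma_g-\mathrm{Id}\|\le\delta$, then each operator in* (i), (ii) *and* (iv) *has norm greater than $C$.*

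*Proof.* Take $N$ and $(F_j)$ from Lemma 1. Choose an integer $D\ge1$ with $|a|+|b|<D$ for every frequency $(a,b)$ of the $F_j$, and put $\delta=1/(4DN^2)$. Suppose that one of the three operators has norm at most $C$. In case (iv), let $X=\mathbb R^n$.

**Step 1: the directions.** Put
$$\eta=gu-u,\qquad w=\frac{\eta}{|\eta|^2}+\frac u2,\qquad \xi_{ab}=\big(a+\tfrac12\big)u+bw .$$
Since $|gu|=|u|$, we have $\langle\eta,u\rangle=-|\eta|^2/2$, so $w\perp u$. Since $\|\gamma_g^l-\mathrm{Id}\|\le l\delta$ and $|\eta|\le\delta$, the number
$$\langle w,g^{l+1}u-g^lu\rangle=\frac{\langle\eta,g^l\eta\rangle}{|\eta|^2}+\frac{\langle u,g^l\eta\rangle}2$$
is within $(l+\frac12)\delta$ of $1$. Summing over $0\le l<j$ gives
$$|\langle w,g^ju\rangle-j|\le N^2\delta\le\tfrac14\qquad(0\le j<N).$$
In particular $w\ne0$, and $u,gu,\dots,g^{N-1}u$ are distinct.

Also $|\langle u,g^ju\rangle-1|\le N\delta$. Hence $\langle\xi_{ab},g^ju\rangle$ is within $DN^2\delta=\frac14$ of $a+jb+\frac12$ when $|a|+|b|<D$. Consequently
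$$\mu(\langle\xi_{ab},g^ju\rangle)=\mu\big(a+jb+\tfrac12\big)\neq0\qquad(0\le j<N,\ |a|+|b|<D).\tag{1}$$

**Step 2: removing the twist.** The points $g^ju$, $0\le j<N$, are distinct in the Hausdorff space $X$. So $u$ has an open neighbourhood $U\subset X$, with $0<|U|<\infty$, such that $U,gU,\dots,g^{N-1}U$ are disjoint. We claim that
$$\|(H_{g^ju}f_j)\|_p\le C\|(f_j)\|_p\tag{2}$$
for all bounded $f_0,\dots,f_{N-1}$ vanishing outside $U$.

In case (iv), apply the hypothesis to a single column with $f_j$ in row $g^{-j}$.

In cases (i) and (ii), put $x=\sum_j\lambda_{g^j}^*f_j$. For $k\ne j$ we have $\bar f_k\lambda_{g^{k-j}}f_j=0$, because $U\cap g^{k-j}U=\emptyset$. Hence
$$x^*x=\sum_j|f_j|^2 .$$
The identity $H_u(f\circ h)=(H_{hu}f)\circ h$, for $h\in G$, gives $Tx=\sum_j\lambda_{g^j}^*H_{g^ju}f_j$. Hence
$$E\big((Tx)^*Tx\big)=\sum_j|H_{g^ju}f_j|^2 .$$
Since $E$ is contractive on $L_{p/2}(M)$,
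$$\|(H_{g^ju}f_j)\|_p\le\|Tx\|_p\le C\|x\|_p=C\|(f_j)\|_p .$$
This proves (2).

**Step 3: placing the counterexample in $U$.** For a trigonometric polynomial $F=\sum c_{ab}e^{i(at+b\theta)}$ and $R>0$, put
$$F^R=1_U\sum c_{ab}\,e_{R\xi_{ab}} .$$
We need two limits as $R\to\infty$.

First, if $\langle\xi,v\rangle\ne0$ and $\phi\in L_p(X)$, then
$$\|H_v(\phi e_{R\xi})-\mu(\langle\xi,v\rangle)\,\phi e_{R\xi}\|_p\to0 .$$
Indeed, the difference is zero for large $R$ when $\widehat\phi$ has compact support. Such $\phi$ are dense, and $H_v$ is bounded. With $\phi=1_U$, (1) therefore gives
$$\|H_{g^ju}(F_j^R)-(K_jF_j)^R\|_p\to0 .\tag{3}$$

Second, identify $\mathbb T$ with the unit circle and let $\pi_R=(e_{Ru},e_{Rw}):X\to\mathbb T^2$. For every $\Phi\in C(\mathbb T^2)$,
$$\int_U\Phi\circ\pi_R\ \longrightarrow\ \frac{|U|}{4\pi^2}\int_{\mathbb T^2}\Phi .\tag{4}$$
For a nonconstant character $\Phi$, the left side is $\int_Ue_{R(au+bw)}$ with $au+bw\ne0$. This tends to zero by the Riemann–Lebesgue lemma on $X$. Constants are trivial, and uniform approximation gives the general case.

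Now apply (2) to $f_j=F_j^R$ and let $R\to\infty$. Since $|F^R|=1_U\cdot(|F|\circ\pi_R)$, the limits (3) and (4) yield
$$\|(K_jF_j)\|_p\le C\|(F_j)\|_p .$$
This contradicts the choice of the $F_j$. ∎

**Proof that each of (i), (ii), (iv) implies (iii).** Let $C>0$ bound the operator, and cover the compact group $O(n)$ by $L$ sets of diameter at most $\delta(p,C)$. If $|\mathcal O|>L$, there are $h,h'\in G$ with $hu\ne h'u$ and $\|\gamma_h-\gamma_{h'}\|\le\delta$. Then $g=h^{-1}h'$ contradicts Proposition 2. Thus $|\mathcal O|\le L$, a number depending only on $n$, $p$ and $C$. ∎

## 3. Finite orbits

Assume $d=|\mathcal O|<\infty$. The estimates in this section and the next hold verbatim for matrix-valued coefficients $f_g$, with constants independent of the matrix size. They are therefore complete bounds.

**Reduction to the stabilizer**, as in [PR]. Let $G_u$ be the stabilizer of $u$, with right cosets $G_ug_1,\dots,G_ug_d$. Let $E_u$ be the conditional expectation onto $M_u=L_\infty(X)\rtimes G_u$, and put $x_{(k)}=E_u(x\lambda_{g_k}^*)$. Then
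$$x=\sum_{k=1}^dx_{(k)}\lambda_{g_k},\qquad(Tx)_{(k)}=T(x_{(k)}),\qquad\|x_{(k)}\|_q\le\|x\|_q\quad(1\le q\le\infty).\tag{5}$$
So it suffices to bound $T$ on $L_p(M_u)$.

Let $\mathcal A$ consist of the finite sums $\sum_{g\in G_u}f_g\lambda_g$ in which each $\widehat{f_g}$ is bounded and compactly supported. For $X=b\mathbb R^n$, this means that $f_g$ is a trigonometric polynomial. Then $\mathcal A$ is a $T$-invariant $*$-algebra, dense in $L_2\cap L_q(M_u)$ for $2\le q<\infty$.

Call $a=\langle\xi,u\rangle$ the *height* of $e_\xi\lambda_g$. Because $G_u$ fixes $u$, heights add under products and change sign under adjoints. The operator $T$ multiplies terms of height $a$ by $\mu(a)$. Let $x_0$ denote the part of $x\in\mathcal A$ of height zero; it vanishes if $X=\mathbb R^n$.

**Cotlar's argument** ([C]; see [MR, GPX] for noncommutative forms). Checking signs gives
$$\mu(a)\mu(b)+1_{\{a=b=0\}}=1+\mu(a+b)\big(\mu(a)+\mu(b)\big).$$
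Thus, for self-adjoint $x\in\mathcal A$, the elements $y=Tx$ and $x_0$ are self-adjoint and
$$0\le y^2\le y^2+x_0^2=x^2+T(xy+yx).$$
If $T$ has norm $c$ on $L_q(M_u)$, where $q\ge2$, it follows that
$$\|y\|_{2q}^2\le\|x\|_{2q}^2+2c\,\|x\|_{2q}\|y\|_{2q}.$$
Hence $\|y\|_{2q}\le(2c+1)\|x\|_{2q}$. Splitting into real and imaginary parts shows that $T$ is bounded on $L_{2q}(M_u)$. Start from $q=2$, iterate and interpolate. With (5), this proves (i) and (ii).

For the trivial group and matrix coefficients, the same argument bounds each $H_v$ on $L_p(\mathbb R^n;S_p)$. The operator in (iv) is $f\mapsto\sum_{v\in\mathcal O}H_v(Q_vf)$, where $Q_v$ is the projection onto the rows $g$ with $g^{-1}u=v$. This proves (iv) and completes the equivalence. ∎

## 4. Endpoint estimates

Let $S_t$ multiply $e_\xi\lambda_g$ by $e^{-t\langle\xi,u\rangle^2}$. Following [PR], put
$$\|y\|_c=\sup_{t>0}\|S_t(y^*y)-(S_ty)^*S_ty\|_\infty^{1/2},\qquad\|y\|_{\mathrm{BMO}_u}=\max(\|y\|_c,\|y^*\|_c).\tag{6}$$
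We use (6) on $M_u$, where $S_t$ is completely positive. On $M$ we use it coset by coset:
$$\|y\|_{\mathrm{BMO}}=\max_k\|y_{(k)}\|_{\mathrm{BMO}_u}.$$
This is the quantity that the proof in [PR] controls. Remark 4 compares it with applying (6) directly on $M$.

**Proposition 3.** *Let $G$ be any discrete group and suppose $|\mathcal O|=d<\infty$. For both choices of $X$, and also with matrix coefficients,*
$$\|Tx\|_{1,\infty}\le C_d\|x\|_1,\qquad\|Tx\|_{\mathrm{BMO}}\le2\|x\|_\infty .$$

In [PR] the first estimate is proved for $X=b\mathbb R^n$ and amenable $G$. We use the analytic-function proof of Kolmogorov's theorem, whose noncommutative form is due to Randrianantoanina [R1, R2]. The second estimate uses the invariance of Garsia's norm under conjugation; see [Ga] for the classical setting.

*Proof.* By (5) and the quasi-triangle inequality in $L_{1,\infty}$, we may work in $M_u$. There, translation by $su$ is a trace-preserving automorphism $\alpha_s$, which multiplies terms of height $a$ by $e^{ias}$.

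**Weak type.** Let $x\in\mathcal A\cap L_1$ be positive and let $s>0$. Then $x_0\ge0$, since it is a limit of averages of translates of $x$.

The element $z=x+iTx$ has real part $x$, has only nonnegative heights, and has height-zero part $x_0$. By Plancherel, $\tau(z^k)=\tau(x_0^k)$ for $k\ge2$. For small $\epsilon>0$ we have $\|1-\epsilon(s+z)\|_\infty<1$, and likewise for $x_0$. Expanding both inverses in Neumann series gives
$$\tau\big(z^2(s+z)^{-1}\big)=\tau\big(x_0^2(s+x_0)^{-1}\big)\ge0 .$$

Put $\zeta=z(s+z)^{-1}$. Then
$$s\zeta=z-z^2(s+z)^{-1},\qquad \operatorname{Re}\zeta=(s+z^*)^{-1}(sx+z^*z)(s+z)^{-1}\ge\zeta^*\zeta .$$
Hence $\|\zeta\|_2^2\le\tau(\operatorname{Re}\zeta)\le\tau(x)/s$.

Let $Q=1_{(s,\infty)}(|z|)$ and $v=Q|z|^{-1}$. Then $\|sv\|_\infty\le1$ and $(zv)^*zv=Q$. Since $zv=\zeta(sv+zv)$,
$$\tau(Q)=\|zv\|_2^2\le4\|\zeta\|_2^2\le4\|x\|_1/s .$$
So $\|z\|_{1,\infty}\le4\|x\|_1$, which gives the estimate for $Tx=-i(z-x)$.

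A positive $x\in L_1\cap L_2$ is a limit, in both norms, of elements $y^*y$ with $y\in\mathcal A$: approximate $x^{1/2}$ in $L_2\cap L_4$. The estimate passes to the limit because $T$ is continuous on $L_2$. A general element of $L_1\cap L_2$ is a combination of four positive ones, and $T$ then extends to $L_1$ by density.

**BMO.** For a probability density $\kappa$ on $\mathbb R$, put $A_\kappa=\int\kappa(s)\alpha_s\,ds$ and
$$V_\kappa(y)=A_\kappa(y^*y)-(A_\kappa y)^*A_\kappa y=\frac12\iint|\alpha_sy-\alpha_{s'}y|^2\,\kappa(s)\kappa(s')\,ds\,ds' .$$
Fix $r>0$ and consider the heat and Poisson kernels
$$h(s)=\frac{e^{-s^2/4r^2}}{2r\sqrt\pi},\qquad P(s)=\frac r{\pi(r^2+s^2)} .$$
We have $A_h=S_{r^2}$ and $h\le2P$, so $V_h\le4V_P$.

On terms $x_a,x_b$ of heights $a,b$, the sesquilinear form associated with $V_P$ equals
$$\big(e^{-r|a-b|}-e^{-r|a|-r|b|}\big)\,x_a^*x_b .$$
This vanishes unless $ab>0$, and in that case $\overline{\mu(a)}\mu(b)=1$. Thus $V_P(Tx)=V_P(x)$ on $\mathcal A$, and by continuity on $L_2$. For $x\in L_2\cap L_\infty$ we conclude that
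$$0\le V_h(Tx)\le4V_P(x)\le4\|x\|_\infty^2 .$$
Since $(Tx)^*=T(x^*)$, this gives $\|Tx\|_{\mathrm{BMO}_u}\le2\|x\|_\infty$.

For $X=b\mathbb R^n$ this covers every bounded $x$. For $X=\mathbb R^n$ and general bounded $x$, the transform $Tx$ is defined, as usual, only through its increments $\alpha_sTx-\alpha_{s'}Tx$. Their kernel along the line $\mathbb Ru$ is $O(t^{-2})$ at infinity. They are therefore the local $L_2$ limits of the increments of $T(1_Bx)$ as the ball $B$ increases to $\mathbb R^n$. The bound persists by Fatou's lemma in the double integral for $V_h$. ∎

**Remark 4.** The 2012 version of [PR] writes (6) directly on $M$.

If $\mathcal O\subset\{u,-u\}$, then $S_t$ is completely positive on $M$ and commutes with left and right multiplication by each $\lambda_g$. So (6) is a seminorm on $M$, bounded by $d\,\|\cdot\|_{\mathrm{BMO}}$. Proposition 3 then gives the estimate in that form too.

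For any other orbit the direct formula cannot be used. Take $g$ with $gu\ne\pm u$, and $\xi\perp gu$ with $\langle\xi,u\rangle=1$. On $b\mathbb R^n$, let $f$ be a polynomial in $e_{\pm\xi}$ and put $y=T(f\lambda_g)$. Then $y^*y=|H_uf|^2\circ g$ is fixed by $S_t$, while $S_ty\to0$ in norm as $t\to\infty$. Hence $\|y\|_c\ge\|H_uf\|_\infty$. This is not $O(\|f\|_\infty)$, since conjugation is unbounded in the uniform norm on $\mathbb T$.
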